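\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fT}{\mathfrak{T}}

\title[Connectivity without degree one edges]{A short proof of connectivity for triangulations without degree one edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segerman showed that, with few exceptions, the one-vertex or ideal triangulations of an oriented three-manifold that have no degree one edges span a connected subgraph of the Pachner graph. We give a short proof, whose only local computation is Matveev's factorisation of the V-move into four 2-3 and 3-2 moves. We also correct the list of exceptions: besides $L(4,1)$, it must contain $S^2\times S^1$, $L(3,1)$ and $L(5,2)$. For these four manifolds the subgraph is connected apart from explicit families of isolated vertices.
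\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented three-manifold with no spherical boundary components. The \emph{Pachner graph} $\fT(M)$ has as its vertices the one-vertex triangulations of $M$ if $M$ is closed, and the ideal triangulations otherwise. In both cases we require at least two tetrahedra. The edges of the graph are the 2-3 moves. By work of Matveev~\cite{matveev}, Piergallini~\cite{piergallini} and Amendola~\cite{amendola}, this graph is connected.

Many constructions work only for triangulations with some additional property, so one would like to know which properties can be maintained along a path. Kalelkar, Schleimer and Segerman~\cite{kss1,kss2} study this question for triangulations with essential edges. Earlier, Segerman~\cite{segerman} treated the weaker property of having no degree one edges. His theorem, which does not follow from the results on essential triangulations, is our subject. We prove it in the following form.

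\begin{thm}\label{main theorem}
Let $M$ be as above, and consider the subgraph of $\fT(M)$ spanned by the triangulations without degree one edges.
\begin{enumerate}
\item If $M$ is not $S^2\times S^1$, $L(3,1)$, $L(4,1)$ or $L(5,2)$, then the subgraph is connected.
\item If $M$ is one of these four manifolds, then the subgraph consists of infinitely many isolated vertices and exactly one other component.
\end{enumerate}
\end{thm}

In \cite[Theorem~1.1]{segerman} only $L(4,1)$ is excluded. That statement is false for the other three manifolds; Remark~\ref{counterexample} gives a counterexample with two tetrahedra and locates the missing case. Part (1) proves the statement for every remaining manifold.

The proof in \cite{segerman} classifies the moves that create a degree one edge, and then protects each such edge, for as long as it exists, with a pillow of four tetrahedra. The pillow is assembled from two ``bird beaks'', which are created by V-moves and rotated into position by further moves. We need no classification of moves, no pillow and no rotations. Instead, we \emph{resolve} an arbitrary triangulation by V-moves that remove its degree one edges. We show that the component containing the resolution depends neither on the choices made nor on 2-3 moves. Both facts come from one observation. The four moves that make up a V-move begin with a 2-3 move, and the other three can be used even when the starting triangulation has a degree one edge.

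The V-move and its factorisation are due to Matveev~\cite[Definition~1.2.6 and Figure~1.15]{matveev}. For triangulations without degree one edges, our Lemma~\ref{V lemma} is essentially \cite[Lemma~4.1]{segerman}. Lemma~\ref{low edges} and the stacks of Section~\ref{stacks} adapt arguments from \cite[Section~4.4]{segerman}. V-moves are also used in \cite[Section~3]{kss2} to remove self-gluings of tetrahedra along a path, in a setting where 0-2 moves are allowed as steps. We prove everything that we use, apart from Theorem~\ref{connectivity} and the standard descriptions of lens spaces and of the one-tetrahedron solid torus.

\section{Definitions and preliminaries}

A triangulation is made from finitely many oriented \emph{model tetrahedra} by pairing all of their faces with orientation-reversing maps. Deleting the vertices gives an ideal triangulation. The \emph{degree} of an edge is the number of model edges that map to it. The edges and faces \emph{of a tetrahedron} are always its six model edges and four model faces, however these are identified. Unless we say otherwise, triangulations belong to $\fT(M)$.

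Suppose that distinct tetrahedra $abcd$ and $abce$ are glued along the face $abc$. The \emph{2-3 move} on this face replaces them by $abde$, $acde$ and $bcde$. Its inverse is the \emph{3-2 move} on the edge $de$.

\begin{thm}[{\cite[Theorem~1.2.5]{matveev}, \cite[Theorem~1.2]{piergallini}, \cite[Theorem~2.1]{amendola}}]\label{connectivity}
Any two triangulations in $\fT(M)$ are related by a finite sequence of 2-3 and 3-2 moves.
\end{thm}

\begin{defn}
A triangulation is \emph{good} if it has no degree one edges. We write $\cT\sim\cT'$ if $\cT$ and $\cT'$ are joined by a path of good triangulations in $\fT(M)$. An edge is \emph{low} if its degree is one or two. A face is \emph{free} if it lies between distinct tetrahedra and has no low edge.
\end{defn}

\begin{lemma}\label{low edges}
Any two low edges of a tetrahedron are opposite each other.
\end{lemma}

\begin{proof}
Suppose that the edges $ab$ and $ac$ of $abcd$ are both low. The corner at $a$ contributes a triangle $BCD$ to a vertex link, which is a closed oriented surface. The vertices $B$ and $C$, coming from $ab$ and $ac$, have valence at most two in this surface.

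If the side $BC$ is glued to $BD$, then by orientability $C$ is identified with $D$. The side $CD$ must be glued to another triangle, so $C$ has valence at least three, a contradiction. By symmetry, $BC$ is not glued to $CD$ either. So $BC$ is glued to a second triangle, and the valences of $B$ and $C$ force $BD$ and $CD$ to be glued to the other two sides of that triangle. The link is therefore a sphere with two triangles. This is impossible: in the ideal case no link is a sphere, and in the closed case the unique link has at least eight triangles.
\end{proof}

\section{Anatomy of a V-move}

We will need two different edges with the same endpoints, so we name a tetrahedron by a pair of opposite edges. For example, $abcd=(ad|bc)$. The letter $p$ denotes a second edge from $b$ to $c$, and $q$ denotes a second edge from $a$ to $d$. A tetrahedron contains $p$ or $q$ only if that letter appears in its name. In each list of tetrahedra below, faces with the same three edges are glued together.

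\begin{defn}
An \emph{axis} of a tetrahedron is a pair of opposite edges. The \emph{V-move} on $abcd$ with axis $\{ad,bc\}$ replaces this tetrahedron by
\[
(ad|p),\quad (q|p),\quad (q|bc).
\]
The move is \emph{admissible} if neither edge of its axis is low.
\end{defn}

The new edges $p$ and $q$ have degree two. Each model edge on the axis is replaced by one model edge, and each of the other four by three. Thus a V-move lowers no degree, and after an admissible V-move all six edges of the original tetrahedron have degree at least three. By Lemma~\ref{low edges}, at least two of the three V-moves on any tetrahedron are admissible. If the tetrahedron has a low edge, these are exactly the two whose axes miss that edge.

Now let $X_0$ be the bipyramid formed by $abcd$ and $abce$. Perform the following moves in turn, obtaining triangulations $X_1,\dots,X_4$ of the bipyramid:
\begin{enumerate}
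\item the 2-3 move on $abc$, which creates $de$;
\item the 2-3 move on $ade$, which creates $p$;
\item the 2-3 move on the face with edges $p$, $be$, $ce$, which creates $q$;
\item the 3-2 move on $de$.
\end{enumerate}
The results are as follows.
\[
\begin{array}{ll}
X_0: & (ad|bc),\ (ae|bc)\\
X_1: & (de|ab),\ (de|ac),\ (de|bc)\\
X_2: & (ad|p),\ (ae|p),\ (de|p),\ (de|bc)\\
X_3: & (ad|p),\ (q|p),\ (q|be),\ (q|ce),\ (de|bc)\\
X_4: & (ad|p),\ (q|p),\ (q|bc),\ (ae|bc)
\end{array}
\]
So $X_4$ is the result of the V-move on $abcd$ with axis $\{ad,bc\}$. Note also that the 2-3 move on the face $abc$ of $(ae|bc)$ takes $X_4$ back to $X_3$.

The \emph{weight} of an edge in $X_i$ is the number of tetrahedra of $X_i$ that contain it. We read the weights off the lists above; the last three columns are the interior edges.
\[
\begin{array}{c|cccccc|ccc}
 & ab,\,ac & bc & ad & ae & bd,\,cd & be,\,ce & de & p & q\\
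\hline
X_0 & 2&2&1&1&1&1& -&-&-\\
X_1 & 1&1&2&2&2&2& 3&-&-\\
X_2 & 2&1&1&1&3&3& 2&3&-\\
X_3 & 3&1&1&2&4&2& 3&2&3\\
X_4 & 4&2&1&1&3&1& -&2&2
\end{array}
\]

Suppose that $abcd$ and $abce$ are distinct tetrahedra of a triangulation $\cT_0$. Write $\cT_i$ for the result of replacing $X_0$ by $X_i$. Each of the four moves acts on distinct tetrahedra, so it is legal however the boundary faces of the bipyramid are glued.

Call a boundary edge of the bipyramid \emph{sealed} if it is identified with no other boundary edge, and with no model edge outside of the bipyramid. This does not depend on $i$. The degree in $\cT_i$ of a boundary edge equals its weight if it is sealed, and exceeds its weight otherwise. Interior edges have degree at least two. Hence a degree one edge of $\cT_i$ is either a sealed edge of weight one, or it lies in a tetrahedron outside of the bipyramid. In the second case it has degree one in all five triangulations.

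\begin{lemma}\label{V lemma}
Let $\cT$ be a triangulation, not necessarily good, and let $f$ be a free face of a tetrahedron $t$. Let $\cT_f$ be the result of the 2-3 move on $f$. If a V-move on $t$ turns $\cT$ into a good triangulation $\cV$, then $\cT_f$ is good and $\cT_f\sim\cV$. In particular, if $\cT$ is also good then $\cT\sim\cV$.
\end{lemma}

\begin{proof}
Choose labels so that $t=abcd$, $f=abc$, and the axis is $\{ad,bc\}$. Then $\cT=\cT_0$, $\cT_f=\cT_1$ and $\cV=\cT_4$. The only edges that have weight one in any of $X_1$, $X_2$, $X_3$ are $ab$, $ac$, $bc$, $ad$ and $ae$. The first three have weight two in $X_0$, so they are not sealed, as $f$ is free. The last two have weight one in $X_4$, so they are not sealed, as $\cV$ is good. Again because $\cV$ is good, there are no degree one edges outside of the bipyramid. So $\cT_1,\cT_2,\cT_3,\cT_4$ is a path of good triangulations.
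\end{proof}

\section{Proof of the main theorem}

We first associate to every triangulation a family of good triangulations, its resolutions, and show that all resolutions of all triangulations lie in one component of the subgraph. A good triangulation with a free face lies in this component too. It then remains to list the good triangulations with no free face.

\subsection{Resolutions}

\begin{defn}
Choose a non-empty set of tetrahedra of $\cT$ that includes every tetrahedron with a degree one edge. On each of them, perform one V-move that is admissible in $\cT$. The result is a \emph{resolution} of $\cT$. It is \emph{full} if every tetrahedron was chosen.
\end{defn}

Every triangulation has a resolution, and every resolution is good. The following is immediate from the effect of an admissible V-move on degrees.
\begin{itemize}
\item[$(*)$] Let $f$ be a face between distinct tetrahedra of $\cT$. After an admissible V-move on either of them, $f$ is free. It remains free after V-moves on other tetrahedra.
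\end{itemize}

\begin{lemma}\label{same triangulation}
If $\cR$ and $\cR'$ are resolutions of the same triangulation $\cT$, then $\cR\sim\cR'$.
\end{lemma}

\begin{proof}
If a resolution is not full, then some unchosen tetrahedron $t$ is adjacent to a chosen one. By $(*)$, $t$ has a free face in the resolution. By Lemma~\ref{V lemma}, we can add $t$ to the chosen set without changing the component. So we may assume that $\cR$ and $\cR'$ are full.

Changing one axis at a time, we may also assume that they differ only at one tetrahedron $t$. Perform the V-moves on all tetrahedra of $\cT$ other than $t$. By $(*)$, $t$ now has a free face. By Lemma~\ref{V lemma}, both $\cR$ and $\cR'$ are joined through good triangulations to the result of the 2-3 move on that face.
\end{proof}

\subsection{Passing through a 2-3 move}

\begin{lemma}\label{adjacent triangulations}
Suppose that a 2-3 move turns $\cT$ into $\cT'$. Then $\cT$ and $\cT'$ have resolutions $\cR$ and $\cR'$ with $\cR\sim\cR'$.
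\end{lemma}

\begin{proof}
Let the move act on $t=abcd$ and $s=abce$. There are three ways to choose which vertex of the common face is called $a$. By Lemma~\ref{low edges}, at most one choice makes $ad$ or $bc$ low in $\cT$, and at most one makes $ae$ low. We take a remaining choice. By the same lemma $ab$ and $ac$ are not both low. So, exchanging $b$ and $c$ if necessary, we may assume that
\[
\text{none of $ad$, $bc$, $ae$, $ac$ is low in $\cT$.}
\]
All weights in $X_0$ are at most two, so none of these four edges is sealed.

Outside of the bipyramid, $\cT$ and $\cT'$ have the same degree one edges, and a tetrahedron containing such an edge has the same admissible V-moves in both. Perform one admissible V-move on each of these tetrahedra. This does not affect which edges are sealed. It turns $\cT$ into a triangulation $\cT_0$ and, in the notation of the previous section, it turns $\cT'$ into $\cT_1$.

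The triangulation $\cT_4$ comes from $\cT_0$ by a V-move on $t$ that is admissible in $\cT$. So a further V-move on $s$, admissible in $\cT$, turns $\cT_4$ into a resolution $\cR$ of $\cT$. By $(*)$, the face $abc$ of $s$ is free in $\cT_4$. The 2-3 move on it gives $\cT_3$. By Lemma~\ref{V lemma}, $\cT_3$ is good and $\cT_3\sim\cR$.

The edges of weight one in $X_1$ are $ab$, $ac$ and $bc$, of which only $ab$ can be sealed. So a V-move on $(de|ab)$, admissible in $\cT'$, turns $\cT_1$ into a resolution $\cR'$ of $\cT'$. The face $ade$ between $(de|ab)$ and $(de|ac)$ is free in $\cT_1$, because $de$ has degree three while $ad$ and $ae$ have weight two and are not sealed. The 2-3 move on it gives $\cT_2$. By Lemma~\ref{V lemma}, $\cT_2$ is good and $\cT_2\sim\cR'$.

Finally, $\cT_2$ and $\cT_3$ differ by a 2-3 move. Thus $\cR\sim\cT_3\sim\cT_2\sim\cR'$.
\end{proof}

\subsection{Triangulations with no free face}\label{stacks}

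\begin{lemma}\label{no free face}
A good triangulation with no free face has no good neighbour in $\fT(M)$. Such triangulations exist only if $M$ is $S^2\times S^1$, $L(3,1)$, $L(4,1)$ or $L(5,2)$, and each of these manifolds has infinitely many.
\end{lemma}

\begin{proof}
View the two faces of a tetrahedron that contain a given edge as a \emph{square} with that edge as its diagonal. Let $\cT$ be good, with no free face. Every face between distinct tetrahedra has an edge of degree two, and so the two tetrahedra are glued along the whole square with that diagonal. Every tetrahedron has such a face. Its two faces outside of this square form a second square, in which only the diagonal can be low, by Lemma~\ref{low edges}. Therefore either these two faces are paired with each other, or the second square is also glued to a square of a different tetrahedron.

Following the squares in both directions, we find that $\cT$ is made from a \emph{stack} of $n\geq2$ tetrahedra. We may label each of them $abcd$, so that consecutive tetrahedra meet in squares bounded by the quadrilateral $Q=acbd$, with diagonals alternately $ab$ and $cd$. The stack is a ball, bounded by a top square and a bottom square that meet along $Q$. There are two ways to close it up.

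First, the top may be glued to the bottom. By orientability, the gluing restricts to a rotation of $Q$. This is the classical construction of a lens space. No turn gives $S^3$ with four vertices, a half turn gives $\mathbb{RP}^3$ with two, and a quarter turn in either direction gives $L(4,1)$ with one. Only the last is allowed. It occurs for every odd $n$.

Second, at each end of the stack the two faces may be paired with each other. There are three orientation-reversing ways to do this, one of which folds the square along its diagonal and makes a degree one edge. Each of the other two identifies $ac$ with $db$ and $ad$ with $cb$, giving oriented loops $x$ and $y$ respectively. It turns the end tetrahedron into the one-tetrahedron solid torus (see \cite[Section~4]{jaco_rubinstein}), and $x,y$ is a basis for the first homology of the boundary. A pairing $uvw\to vwz$ identifies $uv$ with $vw$, so it imposes the relation $uw=2\,uv$ in homology. This determines the meridian:
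\[
\begin{array}{c|cccc}
\text{pairing} & acd\to cdb & adc\to dcb & cab\to abd & cba\to bad\\
\hline
\text{meridian} & 2x-y & x-2y & 2x+y & x+2y
\end{array}
\]
The tetrahedra between the two ends are layered onto the boundary of one solid torus, which changes neither its topology nor the loops $x$ and $y$. Relabelling by a symmetry of $Q$, we may assume that the bottom meridian is $m=2x-y$. The top meridian is then $m$ or $-3x+2m$ if $n$ is even, and $4x-m$ or $5x-2m$ if $n$ is odd. So $M$ is $S^2\times S^1$, $L(3,1)$, $L(4,1)$ or $L(5,2)$ respectively. Each case occurs for every $n\geq 2$ of the stated parity, and has a single vertex.

In each of the one-vertex triangulations just found, the diagonal of a square between distinct tetrahedra has degree two. Every other edge includes at least two sides of $Q$, and so has degree at least $2n\geq4$. Hence these triangulations are indeed good, have no free face, and admit no 3-2 move. Any 2-3 move acts on a face containing one of the degree two diagonals, and lowers its degree to one.
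\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
By Theorem~\ref{connectivity} and Lemmas~\ref{same triangulation} and~\ref{adjacent triangulations}, all resolutions of all triangulations in $\fT(M)$ lie in one component of the subgraph. Let $\cT$ be a good triangulation in which some tetrahedron has a free face. An admissible V-move on that tetrahedron gives a resolution of $\cT$, so by Lemma~\ref{V lemma}, $\cT$ lies in the same component and has a good neighbour. Such a $\cT$ always exists, for example any full resolution. Lemma~\ref{no free face} accounts for all other good triangulations.
\end{proof}

\begin{rmk}\label{counterexample}
Take two copies of $abcd$, each with the pairing $acd\to cdb$, and glue them to each other by the identity along $abc$ and $abd$. This doubles a solid torus, so we obtain a one-vertex triangulation of $S^2\times S^1$. Its edges have degrees two, four and six. There is no 3-2 move, and both of the available 2-3 moves give $ab$ degree one. The same triangulation appears in \cite[Section~2]{kss2}, where it is shown to be isolated among essential triangulations.

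The argument of \cite[Section~4.4]{segerman} searches along a stack for a face whose edges all have degree at least three, and then applies \cite[Lemma~4.1]{segerman}. That lemma also requires the face to lie between distinct tetrahedra. This fails when the stack ends in a one-tetrahedron solid torus, which is the source of the three additional exceptions.
\end{rmk}

\end{document}
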